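\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\C}{\mathbb{C}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\codim}{codim}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{corA}{Corollary A}
\theoremstyle{definition}
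\newtheorem{defn}[lemma]{Definition}
\newtheorem{ex}[lemma]{Example}
\numberwithin{equation}{section}

\title{Flags of ideals and two-variable Weyl modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the local Weyl modules $W(\xi)$ of $\gl_r\otimes\C[x,y]$ by substituting
triangular matrices for $x$ and $y$. A special case is the substitution that Carlsson and
Oblomkov used for the double coinvariant algebra. We disprove the 2004 conjecture of
Feigin and Loktev, which computes $\dim W(\xi)$ by generalized parking functions. It
fails for $\mathfrak{sl}_6$ at the weight $2\omega_1+2\omega_3+2\omega_5$. We then
describe $W(\xi)$ by the coordinate ring of a scheme of flags of modules. We deduce that
when $\xi_r=0$ and each of $1,\dots,\xi_1$ occurs often enough in $\xi$, the conjecture
holds exactly for $\xi_1\leq 5$. Flags of homogeneous ideals show that the conjectured
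multiplicities can be too small by an arbitrarily large factor.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $A=\C[x,y]$, let $\fm=(x,y)$, and let $\xi=(\xi_1\geq\dots\geq\xi_r\geq 0)$ be a
nonzero dominant weight of $\gl_r=\gl(V)$. The \emph{local Weyl module} $W(\xi)$ is the
$\gl_r\otimes A$-module generated by a vector $w_\xi$ with the relations
\begin{equation}\label{eq:weyl}
E_{st}(f)w_\xi=0\ \ (s<t),\qquad E_{ss}(f)w_\xi=\xi_sf(0)w_\xi,\qquad
E_{s+1,s}^{\,\xi_s-\xi_{s+1}+1}w_\xi=0,
\end{equation}
where $E_{st}(f)=E_{st}\otimes f$. Such modules were introduced in one variable by Chari
and Pressley \cite{CP}, and in several variables by Feigin and Loktev \cite{FL1}, who
showed that they are finite dimensional. The module $W(\xi)$ is bigraded, and the
involution $x\leftrightarrow y$ exchanges the two gradings. For $\xi=(n,0,\dots,0)$ it is
$(V^{\otimes n}\otimes DR_n)^{S_n}$, where $DR_n$ is the double coinvariant algebra
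\cite{FL1}. Thus the $W(\xi)$ extend $DR_n$ to arbitrary highest weights.

Put $n=|\xi|$ and $l=\xi_1$, and let $\bb=(b_1,\dots,b_l)$ be the transposed partition.
In \cite{FL2}, Feigin and Loktev constructed a module $D(\xi)$ whose basis is described by
generalized parking functions. They used it to prove that
\begin{equation}\label{eq:FL}
\dim W(\xi)\ \geq\ \dim D(\xi)=\sum_{\bc\geq\bb}\ \prod_{i=1}^l\binom{r}{c_i},
\end{equation}
and they conjectured that equality always holds. The sum is over the
$\bc\in\mathbb Z_{\geq0}^l$ of total $n$ with $c_1+\dots+c_i\geq b_1+\dots+b_i$ for all $i$.
The term $\bc=\bb$ is the dimension of the one-variable Weyl module \cite{CL}. For
$\xi=(n,0,\dots,0)$, and hence for $r=2$, the conjecture follows from Haiman's theorem on
$DR_n$ \cite{Ha}. See \cite{Lo,CFK} for later work. To our knowledge the general case has
remained open.

In another direction, Carlsson and Oblomkov \cite{CO} studied $DR_n$ through the substitution
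\begin{equation}\label{eq:CO}
y_i=h_1x_i+\dots+h_{n-1}x_i^{n-1},
\end{equation}
which they realized in the homology of the affine flag variety. Its image has a basis
indexed by parking functions. They recovered the second grading from a filtration, whose
layers come from Hessenberg varieties of flags of homogeneous ideals.

The substitution \eqref{eq:CO} amounts to evaluation at a pair of commuting matrices, one of which is a Jordan
block. We consider evaluation for every $\xi$ and every commuting pair of strictly upper
triangular $l\times l$ matrices. If $\cC_l$ is the scheme of such pairs, we obtain a map
\[\Phi:W(\xi)\longrightarrow\C[\cC_l]\otimes\textstyle\bigwedge^n(V\otimes\C^l).\]
Substituting matrices also controls the filtration on $D(\xi)$ that produces its second
grading. This leads to our first result.

\begin{thmA}
Suppose that for some $\kappa\geq0$ the numbers
\[\kappa+6,\ \ \kappa+4,\ \ \kappa+4,\ \ \kappa+2,\ \ \kappa+2,\ \ \kappa\]
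occur as six of the entries of $\xi$. Then the inequality \eqref{eq:FL} is strict. In
particular the Feigin--Loktev conjecture is false for every $r\geq6$.
\end{thmA}

The first instance is $\xi=(6,4,4,2,2,0)$. To prove the theorem, we observe that equality in
\eqref{eq:FL} would make the two gradings on $\gr D(\xi)$ symmetric. We then exhibit a relation
among the equations of $\cC_6$ which, in one isotypic component, forces the average $x$-degree
to exceed the average $y$-degree.

Our second result says what $W(\xi)$ is. For a finite dimensional vector space $L$, let $Q_l(L)$
be the projective scheme of flags
\begin{equation}\label{eq:flags}
L\otimes A=I_0\supset I_1\supset\dots\supset I_l,\qquad
\dim I_{i-1}/I_i=1,\qquad \fm I_{i-1}\subset I_i.
\end{equation}
For $L=\C$ this is the punctual flag Hilbert scheme. Let $a_i$ be the number of entries of $\xi$
equal to $i$, and set $\cO(\ba)=\bigotimes_{i=1}^l\det(I_0/I_i)^{a_i}$. We write $V_\nu$ and
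$L_\nu$ for Schur modules, $\nu'$ for the transpose of $\nu$, and $[\ :\ ]$ for multiplicities.
In Definition~\ref{def:R} we give a multi-homogeneous coordinate ring
$\cR(L)=\bigoplus_\ba\cR_\ba(L)$ of $Q_l(L)$, with explicit linear and quadratic relations.

\begin{thmB}
Fix $l$ and let $L=\C^l$. There is an integer $k_l\geq2$ such that the following hold for all
$r$ and all $\xi$ with $\xi_1=l$.
\begin{enumerate}[a)]
\item We have $[W(\xi):V_{\nu'}]=[\cR_\ba(L):L_\nu]$ for every partition $\nu$ with $\nu_1\leq r$.
\item If $a_1,\dots,a_l\geq k_l$, then $\Phi$ is injective and
$\cR_\ba(L)=H^0(Q_l(L),\cO(\ba))$.
\item If moreover $l\leq5$, then equality holds in \eqref{eq:FL}.
\end{enumerate}
\end{thmB}

Together with the case $\kappa=0$ of Theorem A, this gives a sharp threshold.

\begin{corA}
Suppose that $\xi_r=0$ and $a_1,\dots,a_l\geq k_l$. Then the Feigin--Loktev conjecture holds
for $\xi$ if and only if $l\leq5$.
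\end{corA}

The geometric reason for the failure is that flags of homogeneous ideals move in families much
larger than the family described by \eqref{eq:CO}. Our third result measures the discrepancy.

\begin{thmC}
Let $l=\binom{d+1}{2}$, let $a_1=\dots=a_l=k\geq1$, and let $r\geq n=k\binom{l+1}2$. Then
\[\textstyle[W(\xi):\bigwedge^nV]\geq(k+1)^{\binom{d+1}{3}},\qquad
[D(\xi):\bigwedge^nV]\leq(n+1)^{l-1}.\]
The ratio of these multiplicities tends to infinity when $d\geq4$ is fixed and $k\to\infty$,
and also when $k=1$ and $d\to\infty$.
\end{thmC}

Several ingredients come from earlier work. Koszul complexes for commuting triangular matrices
were used by Ginzburg \cite{Gi} and by Gorsky, Negu\c{t} and Rasmussen \cite{GNR}, who also pointed
out that flag Hilbert schemes can have excess dimension. The corresponding Euler characteristics
are the series studied in \cite{BHMPS}. The dimension count for $\cC_l$ follows Goodwin and
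R\"ohrle \cite{GR}, and varieties of homogeneous ideals go back to Iarrobino \cite{Ia}. The
relations of $\cR$ are two-variable relatives of the equations for affine Schubert varieties in
\cite{KLMW,MWY}. We do not obtain a closed formula for $\dim W(\xi)$ or an explicit value of
$k_l$, and we do not decide the conjecture for $3\leq r\leq5$.

Section~\ref{sec:prelim} defines $\Phi$ and recalls $D(\xi)$. Section~\ref{sec:pairs} realizes
$D(\xi)$ by functions on pairs of matrices. Theorems A, B and C are proved in
Sections~\ref{sec:filt}, \ref{sec:pluecker} and \ref{sec:geo} respectively.

\section{Notation and preliminaries}\label{sec:prelim}

\subsection{Weyl modules}
Let $v_1,\dots,v_r$ be the standard basis of $V$. The weights of $W(\xi)$ lie below $\xi$ and
are permuted by $S_r$, so all their coordinates lie between $0$ and $l$. The following lemma lets
us increase $r$ freely.

\begin{lemma}\label{lem:rank}
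Let $r^+\geq r$, and let $W^+(\xi)$ be the Weyl module of $\gl_{r^+}\otimes A$, where $\xi$ is
extended by zeros. Then $W(\xi)$ is the sum of the weight spaces of $W^+(\xi)$ supported on the
first $r$ coordinates.
\end{lemma}

\begin{proof}
For the modules defined by the first two relations in \eqref{eq:weyl}, this follows from the PBW
theorem. Let $Z_s$ be the space generated from $E_{s+1,s}^{\xi_s-\xi_{s+1}+1}w_\xi$ by the upper
triangular matrices over $A$. Its weights have the form $\xi-k(\epsilon_s-\epsilon_{s+1})$, and
$k\geq1$ because Weyl modules are nonzero. On these weight spaces, the only upper triangular
matrix units that act by nonscalars are those in rows and columns $s,s+1$. Hence $Z_s$ does not
depend on the rank.

All further relations arise by applying strictly lower triangular matrices to the $Z_s$. Those
with $s\geq r$ never reach the weights in question. The others give, in those weights, exactly
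the relations for $\gl_r$.
\end{proof}

\subsection{Substituting matrices}
Let $M=\C^l$ have basis $m_1,\dots,m_l$. Let $B=TN\subset GL(M)$ be the upper triangular group,
and let $\fb\supset\fn$ be the Lie algebras of $B$ and $N$. We write $\alpha_i$ for the simple
roots and $e_i\in\fn$ for the corresponding matrix units. We will use skew Howe duality,
\begin{equation}\label{eq:howe}
\textstyle\bigwedge^n(V\otimes M)=\bigoplus_{|\nu|=n}V_{\nu'}\otimes M_\nu .
\end{equation}

Let $\cU$ be the enveloping algebra of the Lie algebra of $r\times r$ matrices over the free
algebra $\C\langle x,y\rangle$. It is bigraded, and it maps onto the enveloping algebra of
$\gl_r\otimes A$. Any pair $X,Y\in\fb$ defines an action of $\cU$ on \eqref{eq:howe}. For
$\psi\in\cU$ we set
\[\Phi_\psi(X,Y)=\psi\cdot\Delta_\xi,\qquad
\Delta_\xi=\bigwedge_{s=1}^r\,(v_s\otimes m_1)\wedge\dots\wedge(v_s\otimes m_{\xi_s}).\]
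This is a polynomial function of $(X,Y)$, of the same bidegree as $\psi$. Since $X$ and $Y$ are
triangular, we have
\begin{equation}\label{eq:hw}
E_{st}(f)\Delta_\xi=0\ \ (s<t),\qquad
E_{ss}(f)\Delta_\xi=\tr\big(f(X,Y)\,\big|\,\langle m_1,\dots,m_{\xi_s}\rangle\big)\Delta_\xi .
\end{equation}
The group $B$ scales $\Delta_\xi$ by the character $g\mapsto g^{\bb}$, so
\begin{equation}\label{eq:equiv}
\Phi_\psi(gXg^{-1},gYg^{-1})=g^{-\bb}\,g\,\Phi_\psi(X,Y)\qquad(g\in B).
\end{equation}

\begin{defn}
Let $\cC_l\subset\fn\times\fn$ be the subscheme defined by $[X,Y]=0$. Over $\C[\cC_l]$, the vector
$\Delta_\xi$ satisfies \eqref{eq:weyl}, by \eqref{eq:hw}. We let
$\Phi:W(\xi)\to\C[\cC_l]\otimes\bigwedge^n(V\otimes M)$ be the module map with
$\Phi(w_\xi)=\Delta_\xi$.
\end{defn}

\begin{ex}
Let $\xi=(n,0,\dots,0)$ and $r=n$. On the weight space $(1^n)$, the map $\Phi$ lets $DR_n$ act on
the alternating tensor in $M^{\otimes n}$. If $X$ is the Jordan block, this tensor generates a
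copy of the one-variable coinvariant algebra, and $Y=h_1X+\dots+h_{n-1}X^{n-1}$. So $\Phi$
specializes to \eqref{eq:CO}.
\end{ex}

\subsection{The parking function module}
We recall the construction of \cite{FL2}. Put
\[X_0=\diag(1,2,\dots,l),\qquad Y_0=e_1+\dots+e_{l-1},\qquad\text{so that}\quad[X_0,Y_0]=-Y_0 .\]
Let $D(\xi)$ be the sum of the $T$-weight spaces of \eqref{eq:howe} with weights $\bc\geq\bb$.
Its dimension is the sum in \eqref{eq:FL}. We give the weight $\bc$ the \emph{$y$-degree} equal to
the height of $\bc-\bb$. Let $F_dD(\xi)$ be spanned by the vectors $\Phi_\psi(X_0,Y_0)$ with
$\psi$ of $x$-degree at most $d$. It is $GL(V)$-stable and graded by $y$-degree.

\begin{prop}[\cite{FL2}]\label{prop:FL}
The $F_d$ form an exhaustive filtration of $D(\xi)$, and there is a bigraded surjection
$W(\xi)\to\gr D(\xi)$ sending $w_\xi$ to $\Delta_\xi$.
\end{prop}

\begin{proof}
The matrices $X_0,Y_0$ generate $\fb$ as an associative algebra. Hence $\cU$ contains operators that
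move one factor $v_t\otimes m_k$ of a wedge monomial to any free position $v_s\otimes m_i$ with
$i\leq k$. Starting from $\Delta_\xi$, such moves reach exactly the monomials of weight $\bc\geq\bb$.

Since $[X_0,Y_0]=-Y_0$ has smaller $x$-degree, the commutator ideal acts by zero on $\gr D(\xi)$. So
$\gl_r\otimes A$ acts on it. By \eqref{eq:hw}, the generator satisfies the first two relations in
\eqref{eq:weyl}. The third holds because $D(\xi)$ is finite dimensional.
\end{proof}

By \eqref{eq:howe} we may write $D(\xi)=\bigoplus_\nu V_{\nu'}\otimes D^\nu$, where
$D^\nu\subset M_\nu$ is the sum of the weight spaces with weights $\bc\geq\bb$. Each $D^\nu$ with
$\nu_1\leq r$ inherits the grading and the filtration.

\section{Triangular pairs}\label{sec:pairs}

\subsection{The deformed commuting variety}
Let
\[\Sigma=\{(X,Y)\in(X_0+\fn)\times\fn\ :\ [X,Y]+Y=0\}.\]
Each $X\in X_0+\fn$ equals $gX_0g^{-1}$ for a unique $g\in N$. Therefore
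\[N\times\C^{l-1}\cong\Sigma,\qquad
(g,\by)\mapsto\big(gX_0g^{-1},\ g(\textstyle\sum_iy_ie_i)g^{-1}\big),\]
and the $B$-orbit of $(X_0,Y_0)$ is dense in $\Sigma$.

We grade functions by $T$-weight, so that the entries $X_{ik},Y_{ik}$ have weight
$\alpha_i+\dots+\alpha_{k-1}$. Let $\partial_i$ be the derivation given by infinitesimal conjugation
by $e_i$. It lowers weights by $\alpha_i$.

\begin{lemma}\label{lem:functions}
Let $\nu$ be a partition of $n$ with at most $l$ parts and $\nu_1\leq r$, and put $\beta=\nu-\bb$.
\begin{enumerate}[a)]
\item There is an isomorphism $\iota$, preserving the $y$-degree, from $D^\nu$ to the space of
functions on $\Sigma$ of weight $\beta$ that are killed by $\partial_i^{\nu_i-\nu_{i+1}+1}$ for all $i$.
\item Every element of $\iota(F_dD^\nu)$ is the restriction of a polynomial on $(X_0+\fn)\times\fn$
that has weight $\beta$, has degree at most $d$ in $X$, and is killed by $\partial_i$ whenever
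$\nu_i=\nu_{i+1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\eta\in M_\nu^*$ be the coefficient of the highest weight vector. As an $\fn$-module, $M_\nu^*$
is generated by $\eta$ with the defining relations $e_i^{\nu_i-\nu_{i+1}+1}\eta=0$
\cite[\S21.4]{Hu}. Dually, $m\mapsto\eta(gm)$ identifies $M_\nu$ with the functions of $g\in N$ that
are killed by all the $\partial_i^{\nu_i-\nu_{i+1}+1}$. For $m$ of weight $\nu-\gamma\geq\bb$, put
\[\iota(m)=\by^{\beta-\gamma}\,\eta(gm),\]
where $y_i$ has weight $\alpha_i$. The weight $\beta$ part of $\C[\Sigma]$ is
$\bigoplus_{0\leq\gamma\leq\beta}\by^{\beta-\gamma}\,\C[N]_\gamma$, so a) follows.

Fix a nonzero linear form on $V_{\nu'}$, and let $\pi$ be the resulting projection from
\eqref{eq:howe} to $M_\nu$. An element of $F_dD^\nu$ has the form $m=\pi\Phi_\psi(X_0,Y_0)$, with
$\psi$ of $x$-degree at most $d$. By \eqref{eq:equiv}, the polynomial $\eta\pi\Phi_\psi$ has weight
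$\beta$, and it agrees with $\iota(m)$ on the dense orbit in $\Sigma$. If $\nu_i=\nu_{i+1}$, then
$\eta\circ e_i=0$, and \eqref{eq:equiv} shows that $\partial_i$ kills this polynomial.
\end{proof}

\subsection{The Koszul complex}
Write $[ij,pq]=X_{ij}Y_{pq}-Y_{ij}X_{pq}$ and $P_{ik}=\sum_{i<j<k}[ij,jk]$. The $P_{ik}$ with $k>i+1$
are the equations of $\cC_l$. For $\hbar\in\{0,1\}$, consider the complex
\[K=\C[X_{ik},Y_{ik}:i<k]\otimes\textstyle\bigwedge[\theta_{ik}:i+1<k],\qquad
\delta_\hbar\theta_{ik}=P_{ik}-\hbar(k-i-1)Y_{ik}.\]
We regard $\theta$ as a matrix whose remaining entries are zero, and we give $X$ the diagonal
$\hbar X_0$. Then $\delta_\hbar\theta=[X,Y]+\hbar Y$. Consequently $\delta_\hbar$ commutes with the
derivations $\partial_i^\hbar$ defined by $Z\mapsto[e_i,Z]$ for $Z=X,Y,\theta$.

Give $\theta_{ik}$ the weight of $X_{ik}$ and the bidegree $(1,1)$. The weight spaces $K_\gamma$ are
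finite dimensional. The maps $\delta_1$ and $\partial_i^1$ preserve the $y$-degree and the
filtration by $x$-degree, and their associated graded maps are $\delta_0$ and $\partial_i^0$.

\begin{lemma}\label{lem:res}
The complex $(K,\delta_1)$ is a resolution of $\C[\Sigma]$.
\end{lemma}

\begin{proof}
The element $\delta_1\theta_{ik}$ is a nonzero multiple of $Y_{ik}$, plus a polynomial in entries
closer to the diagonal. So these elements, together with the $X_{ik}$ and the $Y_{i,i+1}$, freely
generate the polynomial ring.
\end{proof}

\begin{lemma}\label{lem:ci}
Let $l\leq5$, and let $f$ be a polynomial on $(X_0+\fn)\times\fn$ of $x$-degree at most $d$ that
vanishes on $\Sigma$. Then its part of $x$-degree $d$ lies in the ideal of $\cC_l$.
\end{lemma}

\begin{proof}
By Kashin's theorem \cite{Ka,HR}, the group $B$ has finitely many orbits on $\fn$ when $l\leq5$. The
centralizer of $X\in\fn$ in $\fb$ contains the identity, so it is strictly larger than the
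centralizer in $\fn$. Thus the part of $\cC_l$ lying over each orbit has dimension at most
$\dim\fb-1=2\dim\fn-\binom{l-1}2$. It follows that the $\binom{l-1}2$ equations $P_{ik}$ form a regular
sequence, so $(K,\delta_0)$ is exact in positive degrees.

Write $f=\delta_1\omega$. If $\omega$ has $x$-degree greater than $d$, then its top part is a
$\delta_0$-cycle, and hence equals some $\delta_0\omega'$. Replacing $\omega$ by
$\omega-\delta_1\omega'$ lowers its degree. We may therefore assume that $\omega$ has $x$-degree at
most $d$, and the claim follows by taking parts of degree $d$.
\end{proof}

\section{Filtration by the $x$-degree}\label{sec:filt}

\subsection{A subcomplex}
In this section $\xi$ and $\kappa$ are as in Theorem A. We shift the numbering of the basis of $M$, so
that $\kappa+1,\dots,\kappa+6$ are called $1,\dots,6$. Put
\[\beta=\alpha_1+\alpha_2+3\alpha_3+\alpha_4+\alpha_5=(1,0,2,-2,0,-1),\qquad\nu=\bb+\beta .\]
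The hypothesis of Theorem A says exactly that $\nu$ is a partition with largest part at most $r$.
For $i=1,\dots,5$ the differences $\nu_i-\nu_{i+1}$ are at least $1,0,4,0,1$ respectively. Let $J$ be
the set of $i\in\{2,4\}$ with $\nu_i=\nu_{i+1}$. For $i\notin J$, the condition in
Lemma~\ref{lem:functions} a) is empty for weight reasons.

Let $C^\hbar\subset K_\beta$ be the common kernel of the $\partial_i^\hbar$ with $i\in J$. It is a
subcomplex for $\delta_\hbar$. We denote its terms by $C^\hbar_0,C^\hbar_1,\dots$.

\begin{lemma}\label{lem:sub}
The complex $C^1$ is a resolution of $\iota(D^\nu)$, and $\gr C^1=C^0$.
\end{lemma}

\begin{proof}
A monomial of weight $\beta-\alpha_2$ or $\beta-\alpha_2-\alpha_4$ has the form $Z_{12}\,g$, where
$Z\in\{X,Y\}$ and $g$ involves only indices $\geq3$. We have $\partial_2^\hbar(-Z_{13}\,g)=Z_{12}\,g$.
So $\partial^\hbar_2$ maps $K_\beta$ onto $K_{\beta-\alpha_2}$, and $K_{\beta-\alpha_4}$ onto
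$K_{\beta-\alpha_2-\alpha_4}$.

Likewise $\partial_4^\hbar$ has the right inverse $g\,Z_{56}\mapsto g\,Z_{46}$, where now $g$ involves
only indices $\leq4$. This right inverse commutes with $\partial_2^\hbar$. Hence $\partial^\hbar_4$ is
also surjective as a map
$K_\beta\cap\ker\partial_2^\hbar\to K_{\beta-\alpha_4}\cap\ker\partial_2^\hbar$.

Thus $C^\hbar$ is built from the complexes $K_\gamma$ by taking kernels of surjective chain maps, at
most twice. For $\hbar=1$, Lemma~\ref{lem:res} and the long exact sequence show that $C^1$ has no
higher homology. They also show that $H_0(C^1)$ is the common kernel of the $\partial_i$, $i\in J$, on
$\C[\Sigma]_\beta$. This kernel is $\iota(D^\nu)$ by Lemma~\ref{lem:functions}. Finally, surjectivity
shows that $\dim C_k^\hbar$ does not depend on $\hbar$. So the inclusion $\gr C^1\subset C^0$ is an
equality.
\end{proof}

\begin{lemma}\label{lem:top}
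The complex $K_\beta$ vanishes in homological degrees $\geq3$. In degree $2$ it does not involve
$\theta_{25}$, and $\delta_0$ is injective there.
\end{lemma}

\begin{proof}
The weight of every $\theta_{ik}$ occurring in $K_\beta$ involves $\alpha_2$ or $\alpha_4$, and each of
these roots occurs once in $\beta$. So a monomial contains at most two $\theta$'s. If it contains two,
then one is among $\theta_{13},\theta_{14},\theta_{24}$, and the other is some
$\theta'\in\{\theta_{35},\theta_{36},\theta_{46}\}$.

For a cycle of degree $2$, the coefficient of each $\theta'$ in its differential gives an equation
\[g_{13}[12,23]+g_{14}\big([12,24]+[13,34]\big)+g_{24}[23,34]=0,\]
where the $g_{ik}$ contain no variable whose weight involves $\alpha_2$. The coefficient of $X_{13}$
gives $g_{14}=0$. The coefficients of $Y_{23}$ and $X_{23}$ then give $g_{13}X_{12}=g_{24}X_{34}$ and
$g_{13}Y_{12}=g_{24}Y_{34}$. Hence $g_{13}=g_{24}=0$.
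\end{proof}

\begin{lemma}\label{lem:cycle}
We have $H_1(C^0)\neq0$.
\end{lemma}

\begin{proof}
We have $P_{25}=[23,35]+[24,45]$. The three-term Pl\"ucker relation gives
\begin{align*}
[12,34][23,35]&=[34,35]P_{13}+[12,35]P_{24},\\
[34,56][24,45]&=[24,34]P_{46}+[24,56]P_{35}.
\end{align*}
Therefore the following element of $K_\beta$ is a $\delta_0$-cycle:
\begin{multline*}
\zeta=[12,34][34,56]\,\theta_{25}-[34,56]\big([34,35]\,\theta_{13}+[12,35]\,\theta_{24}\big)\\
-[12,34]\big([24,34]\,\theta_{46}+[24,56]\,\theta_{35}\big).
\end{multline*}
On the variables that occur in $\zeta$, the derivation $\partial_2^0$ sends $Z_{24}\mapsto Z_{34}$ for
$Z=X,Y$, sends $\theta_{25}\mapsto\theta_{35}$, and kills the rest. The derivation $\partial_4^0$ sends
$Z_{35}\mapsto-Z_{34}$ for $Z=X,Y$, sends $\theta_{25}\mapsto-\theta_{24}$, and kills the rest. Since
$[34,34]=0$, both kill $\zeta$, and so $\zeta\in C_1^0$. By Lemma~\ref{lem:top} no boundary involves
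$\theta_{25}$, so $\zeta$ is not a boundary.
\end{proof}

\subsection{Proof of Theorem A}
Let $E=\bigoplus E_j$ be a finite dimensional graded space, with an increasing filtration
$F_0\subset F_1\subset\cdots$ by graded subspaces. Put
\[\mu(E)=\sum_{d,j}(d-j)\dim\gr_dE_j=\sum_{d\geq0}\codim F_dE-\sum_jj\dim E_j .\]
This number is the sum of its values on a graded subspace and on the quotient, taken with the induced
filtrations. The second expression shows the following.
\begin{itemize}
\item[$(*)$] If $E\to E'$ is a graded and filtered bijection, then $\mu(E')\leq\mu(E)$. The inequality
is strict if the associated graded map is not injective.
\end{itemize}

\begin{proof}[Proof of Theorem A]
The involution $X\leftrightarrow Y$, $\theta\mapsto-\theta$ preserves each $C_k^0$ and exchanges the
two degrees. By Lemma~\ref{lem:sub}, we get $\mu(C^1_k)=0$ for all $k$.

Let $E=C_1^1/\delta_1C_2^1$, with the quotient filtration. By Lemma~\ref{lem:top}, the map $\delta_0$ is
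injective on $C_2^0$. Hence $\gr E=C_1^0/\delta_0C_2^0$ and $\mu(E)=0$.

Let $E'=\delta_1C_1^1$, with the filtration induced from $C_0^1$. The map $\delta_1:E\to E'$ is a
filtered bijection by Lemma~\ref{lem:sub}. Its associated graded map kills the class of $\zeta$, which
is nonzero by Lemma~\ref{lem:cycle}. So $\mu(E')<0$ by $(*)$, and therefore $\mu(C_0^1/E')>0$.

By Lemmas~\ref{lem:functions} and \ref{lem:sub}, the map $\iota:D^\nu\to C_0^1/E'$ is a graded and
filtered bijection. Applying $(*)$ again gives $\mu(D^\nu)>0$.

Now suppose that $[W(\xi):V_{\nu'}]=\dim D^\nu$. Then Proposition~\ref{prop:FL} identifies $\gr D^\nu$
with the bigraded multiplicity space of $V_{\nu'}$ in $W(\xi)$. The involution $x\leftrightarrow y$ of
$W(\xi)$ forces $\mu(D^\nu)=0$, which is a contradiction. Thus the surjection $W(\xi)\to\gr D(\xi)$ has
a nonzero kernel.
\end{proof}

\begin{ex}
For $\xi=(6,4,4,2,2,0)$ we have $\bb=(5,5,3,3,1,1)$, $\nu=(6,5,5,1,1,0)$ and $\nu'=(5,3,3,3,3,1)$. By
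Lemma~\ref{lem:functions} a), the dimension of $D^\nu$ is the number of multisets of positive roots,
other than $\alpha_2$ and $\alpha_4$, whose sum is at most $\beta$. Sorting these by the coefficient
of $\alpha_3$ gives $9+36+45+45=135$. So in the $\mathfrak{sl}_6$ Weyl module of highest weight
$2\omega_1+2\omega_3+2\omega_5$, the irreducible module of highest weight $2\omega_1+2\omega_5$ occurs
at least $136$ times, while the conjecture predicts $135$.
\end{ex}

\section{Pl\"ucker coordinates}\label{sec:pluecker}

We return to an arbitrary $\xi$, and to the usual numbering of the basis of $M$.

\subsection{A presentation of the Weyl module}
For a vector space $E$, consider the algebra $\bigotimes_{s=1}^{b_1}\Sym(E\otimes A)$. Let
$\rho_{st}(f)$ be the derivation that sends a generator $z$ of the $s$th factor to $fz$ in the $t$th
factor, and kills the other generators. Let $\cT(E)$ be the quotient of
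$\bigotimes_s\Sym^{\xi_s}(E\otimes A)$ by the images of
\[\rho_{st}(f)\quad(s<t,\ f\in A),\qquad\rho_{ss}(f)\quad(f\in\fm).\]

Assume for now that $r>b_1+n$. Let $V''=\langle v_{b_1+1},\dots,v_{r-1}\rangle$, and let
$W''\subset W(\xi)$ be the sum of the weight spaces supported on these coordinates. Since
$\dim V''\geq n$, the space $W''$ meets every irreducible summand of $W(\xi)$, and it has the same
multiplicities over $GL(V'')$. We identify the generator $v_t\otimes f$ of the $s$th factor with
$E_{ts}(f)$. These operators commute with each other for $s\leq b_1<t$.

\begin{prop}\label{prop:pres}
The map $p\mapsto p\,w_\xi$ induces a $GL(V'')$-equivariant isomorphism $\cT(V'')\cong W''$.
\end{prop}

\begin{proof}
We use repeatedly that no weight of $W(\xi)$ has a negative coordinate. In a PBW monomial of lower
triangular matrices, put the factors with both indices $\leq b_1$ on the left, and those with both
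indices $>b_1$ on the right. A factor of the second kind kills $w_\xi$. A factor of the first kind
makes one of the first $b_1$ coordinates positive. Hence $W''$ is spanned by the vectors $p\,w_\xi$
with $p\in\bigotimes_s\Sym^{\xi_s}(V''\otimes A)$.

We next check the relations. We have $[E_{st}(f),p]=-\rho_{st}(f)p$, and $E_{st}(f)w_\xi=0$ for the
pairs $(s,t)$ and elements $f$ in question. So it suffices to show that $E_{st}(f)p\,w_\xi=0$. For
$s<t$, the vector $p\,w_\xi$ is itself zero, because its weight has $s$th coordinate $-1$. For $s=t$ it
lies in $W''$, and
\[E_{ss}(f)=[E_{sr}(f),E_{rs}]+E_{rr}(f).\]
The operators $E_{sr}(f)$ and $E_{rs}$ kill $W''$ for weight reasons. The operator $E_{rr}(f)$ commutes
with $p$ and kills $w_\xi$. We thus have a surjection $\cT(V'')\to W''$.

Conversely, $\cT(V)$ is a $\gl_r\otimes A$-module. Put $w=\bigotimes_s(v_s\otimes1)^{\xi_s}$. For
$s\leq t\leq b_1$, the vector $E_{st}(f)w$ is in the image of $\rho_{st}(f)$, and for $t>b_1$ it is
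zero. Since $\gl_r$ acts locally finitely, $w$ satisfies \eqref{eq:weyl}. We get a map
$W(\xi)\to\cT(V)$. The composite $\cT(V'')\to W''\to\cT(V)$ is $\prod_s\xi_s!$ times the split injection
induced by $V''\subset V$.
\end{proof}

\subsection{Flags of modules}
Let $\Omega$ be the exact involution of polynomial functors that sends the Schur functor of $\nu'$ to
that of $\nu$. Concretely, it evaluates a functor on an odd vector space, so it exchanges symmetric and
exterior powers. Thus $\Omega\cT(L)$ is a quotient of $\bigotimes_s\bigwedge^{\xi_s}(L\otimes A)$.

\begin{defn}\label{def:R}
Take the Pl\"ucker ring of flags of quotients of $L\otimes A$ of dimensions $1,\dots,l$. It is graded
by $\mathbb Z^l_{\geq0}$, with generators $\langle z_1,\dots,z_i\rangle\in\bigwedge^i(L\otimes A)$ in the
$i$th unit degree. We let $\cR(L)$ be its quotient by the elements
\begin{align}
&\sum_{k=1}^i\langle z_1,\dots,fz_k,\dots,z_i\rangle&&(f\in\fm),\label{eq:R1}\\
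&\sum_{k=0}^i(-1)^k\langle z_0,\dots,\widehat{z_k},\dots,z_i\rangle\,
\langle fz_k,z'_2,\dots,z'_j\rangle&&(f\in A,\ i\geq j).\label{eq:R2}
\end{align}
\end{defn}

The cokernel of the transposed maps $\rho_{st}(1)$ is the Schur module $(L\otimes A)_\bb$. This is the
degree $\ba$ part of the Pl\"ucker ring \cite[Chapters 8 and 9]{Fu}. The other transposed maps give the
multiples of \eqref{eq:R1} and \eqref{eq:R2} in that degree. Hence
\begin{equation}\label{eq:omega}
\Omega\cT(L)=\cR_\ba(L).
\end{equation}

\begin{lemma}\label{lem:proj}
The algebra $\cR(L)$ is finitely generated, and its multi-projective spectrum is the scheme $Q_l(L)$.
\end{lemma}

\begin{proof}
Apply Proposition~\ref{prop:pres} and \eqref{eq:omega} to the weights $(i,0,\dots,0)$. It follows that
the generators of $\cR(L)$ span a finite dimensional space. This space is graded by the degree in $A$,
so we may replace $L\otimes A$ by its finite dimensional quotient by a high power of $\fm$.

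A point of the spectrum with values in a local ring is then a flag $I_0\supset\dots\supset I_l$, with
$I_0/I_i$ free of rank $i$, on which \eqref{eq:R1} and \eqref{eq:R2} vanish. By Cramer's rule, the
vectors $\sum_k(-1)^k\langle z_0,\dots,\widehat{z_k},\dots,z_i\rangle z_k$ generate $I_i$. So
\eqref{eq:R2} says that $fI_i\subset I_j$ for $i\geq j$, which means that the $I_i$ are submodules.
Given this, \eqref{eq:R1} says that each $f\in\fm$ has trace zero on every $I_0/I_i$. Equivalently, $f$
acts by zero on every $I_{i-1}/I_i$. These are the conditions \eqref{eq:flags}.
\end{proof}

\subsection{Proof of Theorem B}

\begin{proof}
By Lemma~\ref{lem:rank}, we may assume in a) and b) that $r>b_1+n$. Every constituent $V_{\nu'}$ of
$W(\xi)$ has $\nu'_1\leq l$, so $L_\nu\neq0$ for $L=\C^l$. Part a) now follows from
Proposition~\ref{prop:pres} and \eqref{eq:omega}.

By Lemma~\ref{lem:proj} and Serre's theorem, there is a $k_l\geq2$ such that
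$\cR_\ba(L)\to H^0(Q_l(L),\cO(\ba))$ is bijective whenever all $a_i\geq k_l$. To finish b), it suffices
to show that $\Phi$ is injective on $W''\cong\cT(V'')$.

In the $s$th factor, with $i=\xi_s$, the monomial $\prod_{j=1}^i(u_j\otimes f_j)$ acts on
$\Delta_\xi$ by replacing $(v_s\otimes m_1)\wedge\dots\wedge(v_s\otimes m_i)$ with
\[\sum_{\sigma\in S_i}\sgn(\sigma)\,(u_1\otimes f_1m_{\sigma(1)})\wedge\dots\wedge
(u_i\otimes f_im_{\sigma(i)}),\]
where $f_j$ is evaluated at $(X,Y)$. This formula is natural in $V''$. Applying $\Omega$, we obtain up
to sign the degree $\ba$ part of the algebra map
\[\cR(L)\to\C[\cC_l]\otimes\Sym(L\otimes M),\qquad
\langle u_1\otimes f_1,\dots,u_i\otimes f_i\rangle\mapsto
\det\big(u_j\otimes f_jm_k\big)_{j,k\leq i}.\]

Take a point of $Q_l(L)$ with values in a local ring, and identify $I_0/I_l$ with $M^*$ by a basis
adapted to the flag. The transposes of $x$ and $y$ give a point of $\cC_l$, and the map $L\to I_0/I_l$
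gives a linear form on $L\otimes M$. At this point the determinants above are the Pl\"ucker coordinates
of the flag. So an element of $\cR_\ba(L)$ in the kernel of $\Omega\Phi$ gives the zero section of
$\cO(\ba)$, and is therefore zero. This proves b).

For c), let $\psi\in\cU$ be bihomogeneous of $x$-degree $d$, and suppose that $\psi w_\xi$ maps to zero
in $\gr D(\xi)$. Then $\Phi_\psi(X_0,Y_0)=\Phi_{\psi'}(X_0,Y_0)$ for some $\psi'$ of $x$-degree less than
$d$. By \eqref{eq:equiv}, the difference $\Phi_\psi-\Phi_{\psi'}$ vanishes on the dense orbit in
$\Sigma$, and hence on $\Sigma$. As a polynomial on $(X_0+\fn)\times\fn$ it has $x$-degree at most $d$,
and its part of degree $d$ is the restriction of $\Phi_\psi$ to $\fn\times\fn$. Lemma~\ref{lem:ci} gives
$\Phi(\psi w_\xi)=0$, so $\psi w_\xi=0$ by b). The surjection of Proposition~\ref{prop:FL} is therefore
an isomorphism.
\end{proof}

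\section{Geometry of the homogeneous flags}\label{sec:geo}

We now take $L=\C$, so that $Q_l(\C)$ parametrizes flags of ideals of $A$. For $r\geq n$, Theorem~B~a)
gives
\begin{equation}\label{eq:det}
\textstyle[W(\xi):\bigwedge^nV]=\dim\cR_\ba(\C).
\end{equation}
By Lemma~\ref{lem:proj}, for $\ba=(k,\dots,k)$ and large $k$ this is a polynomial in $k$ of degree
$\dim Q_l(\C)$.

In \cite{CO}, a flag of homogeneous ideals is described by its graded pieces, and closure under
multiplication becomes a Hessenberg condition. The flags there satisfy $xI_{\mathrm{first}}\subset
I_{\mathrm{last}}$, which places them in a smooth parabolic flag Hilbert scheme. Here there is no such
constraint. In particular we may take flags that pass through all the powers of $\fm$, for which the
Hessenberg condition is empty.

\begin{proof}[Proof of Theorem C]
Let $A_i$ be the space of forms of degree $i-1$, which has dimension $i$. Since $\dim A/\fm^d=l$, a
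choice of a complete flag in each of $A_1,\dots,A_d$ refines $A\supset\fm\supset\dots\supset\fm^d$ to a
flag of homogeneous ideals. This defines an embedding
\[G=\mathcal Fl(A_1)\times\dots\times\mathcal Fl(A_d)\hookrightarrow Q_l(\C).\]

Consider a generator of $\cR(\C)$ whose arguments are all the monomials of degree less than $i-1$,
followed by $j$ elements of $A_i$. Its restriction to $G$ is the corresponding Pl\"ucker coordinate of
the $j$-dimensional quotient of $A_i$. Products of Pl\"ucker coordinates, with $k$ of each size, span
the irreducible $GL(A_i)$-module of highest weight $(ik,\dots,2k,k)$. By Weyl's formula this module has
dimension $(k+1)^{\binom i2}$. Hence
\[\dim\cR_\ba(\C)\geq\prod_{i=1}^d(k+1)^{\binom i2}=(k+1)^{\binom{d+1}3},\]
which is the first inequality by \eqref{eq:det}.

The second inequality holds because $D^{(n)}\subset\Sym^nM$. For the last statement, note that
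$\binom{d+1}3>l-1$ when $d\geq4$. When $k=1$, the logarithms of the two bounds have orders $d^3$ and
$d^2\log d$.
\end{proof}

\begin{ex}
The same picture explains the cycle $\zeta$ of Lemma~\ref{lem:cycle}. Let $l=6$, and take homogeneous
ideals $I_1\supset\dots\supset I_5$ with $I_3=\fm^2$ and $I_5\supset\fm^3$. They form the fourfold
$\mathbb P^1\times\mathcal Fl(A_3)$. The ideal $I_5$ has three minimal generators, so $I_6$ varies in a
projective plane. This gives a family of dimension $6$ in $Q_6(\C)$, while the conjecture allows only
growth of degree $l-1=5$. On this family $X_{23},Y_{23},X_{45},Y_{45}$ vanish. These four conditions
imply the five equations $P_{13}=P_{24}=P_{25}=P_{35}=P_{46}=0$, and $\zeta$ is the resulting relation
among them.
\end{ex}

\begin{thebibliography}{99}

\bibitem{BHMPS} J. Blasiak, M. Haiman, J. Morse, A. Pun and G. Seelinger, \emph{A shuffle theorem for
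paths under any line}, Forum Math. Pi 11 (2023).

\bibitem{CO} E. Carlsson and A. Oblomkov, \emph{Affine Schubert calculus and double coinvariants},
arXiv preprint, 2018.

\bibitem{CFK} V. Chari, G. Fourier and T. Khandai, \emph{A categorical approach to Weyl modules},
Transform. Groups 15 (2010).

\bibitem{CL} V. Chari and S. Loktev, \emph{Weyl, Demazure and fusion modules for the current algebra of
$\mathfrak{sl}_{r+1}$}, Adv. Math. 207 (2006).

\bibitem{CP} V. Chari and A. Pressley, \emph{Weyl modules for classical and quantum affine algebras},
Represent. Theory 5 (2001).

\bibitem{FL1} B. Feigin and S. Loktev, \emph{Multi-dimensional Weyl modules and symmetric functions},
Comm. Math. Phys. 251 (2004).

\bibitem{FL2} B. Feigin and S. Loktev, \emph{Deformation of Weyl modules and generalized parking
functions}, Int. Math. Res. Not. (2004), no. 51.

\bibitem{Fu} W. Fulton, \emph{Young Tableaux}, Cambridge University Press, 1997.

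\bibitem{Gi} V. Ginzburg, \emph{Isospectral commuting variety, the Harish-Chandra $\mathcal D$-module,
and principal nilpotent pairs}, Duke Math. J. 161 (2012).

\bibitem{GR} S. Goodwin and G. R\"ohrle, \emph{On commuting varieties of nilradicals of Borel subalgebras
of reductive Lie algebras}, Proc. Edinb. Math. Soc. 58 (2015).

\bibitem{GNR} E. Gorsky, A. Negu\c{t} and J. Rasmussen, \emph{Flag Hilbert schemes, colored projectors
and Khovanov--Rozansky homology}, Adv. Math. 378 (2021).

\bibitem{Ha} M. Haiman, \emph{Vanishing theorems and character formulas for the Hilbert scheme of points
in the plane}, Invent. Math. 149 (2002).

\bibitem{HR} L. Hille and G. R\"ohrle, \emph{A classification of parabolic subgroups of classical groups
with a finite number of orbits on the unipotent radical}, Transform. Groups 4 (1999).

\bibitem{Hu} J. Humphreys, \emph{Introduction to Lie Algebras and Representation Theory}, Springer, 1972.

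\bibitem{Ia} A. Iarrobino, \emph{Punctual Hilbert schemes}, Mem. Amer. Math. Soc. 188 (1977).

\bibitem{Ka} V. Kashin, \emph{Orbits of adjoint and coadjoint actions of Borel subgroups of semisimple
algebraic groups} (Russian), in Problems in Group Theory and Homological Algebra, Yaroslavl, 1990.

\bibitem{KLMW} V. Kreiman, V. Lakshmibai, P. Magyar and J. Weyman, \emph{On ideal generators for affine
Schubert varieties}, in Algebraic Groups and Homogeneous Spaces, Tata Institute, 2007.

\bibitem{Lo} S. Loktev, \emph{Weight multiplicity polynomials of multi-variable Weyl modules},
Mosc. Math. J. 10 (2010).

\bibitem{MWY} D. Muthiah, A. Weekes and O. Yacobi, \emph{The equations defining affine Grassmannians in
type A and a conjecture of Kreiman, Lakshmibai, Magyar, and Weyman}, Int. Math. Res. Not. (2022).

\end{thebibliography}

\end{document}
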